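\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vt}{\vartheta}
\newcommand{\Borel}{\mathrm{Borel}}
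\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Anomalies for compact Lie groups via chiral $G$-kernels for conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a $G$-kernel on a local factor of a conformal net \emph{chiral} if it is represented by invertible twisted sectors. Let $G$ be any compact Lie group, connected or not. We show that the Sutherland obstructions of chiral $G$-kernels are exactly the positive classes in $H^3_{\Borel}(G,\TT)\cong H^4(BG,\ZZ)$, and that each of them occurs on a holomorphic net. For connected $G$ we classify the chiral kernels on an arbitrary conformal net: each is given by jump loops for a unique algebra of currents, and its obstruction is the level of those currents. This extends the theorem of Bischoff and Karmakar on simply connected simple groups and gives its converse. The currents are recovered from the first descendants of twisted vacua. Disconnected groups are reached by realizing a finite cover on a lattice net and gauging the covering group.
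\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sutherland~\cite{Su80} attached to a $G$-kernel on a factor an obstruction in $H^3_{\Borel}(G,\TT)$. For a compact Lie group there is a natural isomorphism
\[
 \tau\colon H^4(BG,\ZZ)\longrightarrow H^3_{\Borel}(G,\TT),
\]
so obstructions lie in the same group as the levels of WZW models. Bischoff and Karmakar related the two, first for tori and lattice nets~\cite{BK24}, then for simply connected simple groups~\cite[Theorem~1.1]{BK26}. In the latter case jump loops define a $G$-kernel on the local factor of the level-$k$ loop group net, and its obstruction is the level.

That every class of a compact group occurs on \emph{some} hyperfinite factor is a theorem of Wassermann; see~\cite{Ni26}, which also treats full factors. What distinguishes the kernels of~\cite{BK24,BK26} is localization. They are represented by automorphisms of the net that are trivial to the left of an interval and act by a global symmetry to its right. We call any kernel with this property \emph{chiral} (Definition~\ref{def:chiral}). In~\cite{BK26} the zero and negative classes are obtained in another way, using opposite factors.

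We determine which anomalies are chiral. A class $k\in H^4(BG,\ZZ)$ defines an invariant bilinear form $b_k$ on $\fg=\mathrm{Lie}(G)$, and $k$ is called \emph{positive} if $b_k$ is positive definite.

\begin{thm}[Chiral anomalies are the positive levels]\label{thm:main}
Let $G$ be a compact Lie group and $k\in H^4(BG,\ZZ)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The class $k$ is positive.
\item Some conformal net has a chiral $G$-kernel with obstruction $\tau(k)$.
\item Some holomorphic conformal net has a chiral $G$-kernel with obstruction $\tau(k)$.
\end{enumerate}
\end{thm}

For finite $G$ positivity is vacuous, and the statement is the reconstruction theorem of Evans and Gannon~\cite{EG22}. The implication (ii)$\Rightarrow$(i) comes from a classification. The Hermitian weight-one vectors of a conformal net $\A$ form a Lie algebra $\fh$ with an invariant inner product $(\cdot,\cdot)$. Jump loops give an injective homomorphism $\Theta\colon H\to\Out(\A(I))$, where $H$ is a connected Lie group with Lie algebra $\fh$ (Proposition~\ref{prop:level}). We call $H$ the \emph{current group} of $\A$.

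\begin{thm}[Every chiral kernel comes from jump loops]\label{thm:class}
Let $\A$ be any conformal net and $G$ a compact connected Lie group. Then $\phi\mapsto\Theta\circ\phi$ is a bijection from the injective continuous homomorphisms $G\to H$ onto the chiral $G$-kernels on $\A(I)$. The obstruction of $\Theta\circ\phi$ is $\tau(k)$, where
\[
 b_k(X,Y)=(\mathrm d\phi(X),\mathrm d\phi(Y)).
\]
\end{thm}

No rationality or strong additivity is assumed, and the net is not assumed to contain currents. For connected groups the positive classes also occur on the expected nets, namely Henriques's WZW nets $\A_{G,k}$~\cite{He17}.

\begin{thm}[WZW nets]\label{thm:wzw}
Let $G$ be a compact connected Lie group and $k$ a positive class. Jump loops define a chiral $G$-kernel on $\A_{G,k}(I)$ with obstruction $\tau(k)$.
\end{thm}

This contains the obstruction theorems of~\cite{BK24} and~\cite{BK26}. The proofs fall into three steps.

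\smallskip\noindent\textbf{(i) Circles.}
For connected $G$, a class in $H^4(BG,\ZZ)$ is determined by its pullbacks to circles. On a circle the obstruction of jump loops is read off from one Weyl relation, in every type and at every level.

\smallskip\noindent\textbf{(ii) From sectors to currents.}
A one-parameter group of sectors has lowest weight vectors $\Omega_t$ of energy $\kappa t^2$. A weak limit of $t^{-1}L_{-1}\Omega_t$ has weight one, and a locality estimate shows that the corresponding current generates the given sectors. Obtaining a new field from an almost null descendant is the multiplet recombination of the physics literature, where currents attached to continuous families of defect lines are also familiar~\cite{TW21}. A related algebraic result is Han's theorem that derivations of simple, rational, $C_2$-cofinite vertex operator algebras of CFT type are inner~\cite{Ha26}.

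\smallskip\noindent\textbf{(iii) Disconnected groups.}
We realize the pullback of $k$ to a finite cover of $G$ on a unimodular lattice net, and then gauge the kernel of the cover. Killing a class on a finite extension and then gauging is the strategy of~\cite{EG22} for finite groups. The operator algebraic part builds on Jones's crossed product construction~\cite{Jo79}.

\subsection*{Organization}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:jump} treats jump automorphisms and proves Theorem~\ref{thm:wzw}. Section~\ref{sec:flows} proves Theorem~\ref{thm:class}, and Section~\ref{sec:general} proves Theorem~\ref{thm:main}. Section~\ref{sec:end} discusses consequences and scope.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conformal nets and their representations}
A \emph{conformal net} $\A$ is local, irreducible and diffeomorphism covariant, on a separable Hilbert space $\Hil\ne\CC\Omega$. We write $\varphi$ for the vacuum state and $U$ for the action of diffeomorphisms. Inner products are antilinear in the first variable. We use freely the Reeh--Schlieder theorem, Haag duality, additivity and continuity of $J\mapsto\A(J)$; see~\cite{GL96,CKLW}. Every conformal net is split~\cite{MTW}, and its local algebras are hyperfinite factors of type III$_1$.

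If $\gamma$ is supported in $J$, then $U(\gamma)\in\A(J)$. The group $\Aut(\A)$ of vacuum preserving automorphisms is compact and commutes with $U$~\cite{CKLW}. Its elements are determined by their action on one local algebra. The fixed points of a closed subgroup form a conformal net. A net is \emph{holomorphic} if it is completely rational with $\mu$-index one~\cite{KLM}.

Let $d_s$ be a M\"obius dilation group whose attracting point lies in $J$ and whose repelling point lies outside $\bar J$. Since $U(d_s)$ tends weakly to the projection onto $\CC\Omega$,
\begin{equation}\label{eq:mixing}
 d_s(x):=U(d_s)xU(d_s)^*\longrightarrow\varphi(x)1
 \quad\sigma\text{-weakly as }s\to\infty,\qquad x\in\A(J).
\end{equation}

We need three facts about a locally normal representation $\pi=(\pi^J)_J$.
\begin{enumerate}
\item[(R1)] The diffeomorphisms are implemented in $\pi$ by a continuous projective representation of the universal cover of $\mathrm{Diff}_+(S^1)$. On localized $\gamma$, which generate that group, it is given by $\pi(U(\gamma))$~\cite{DFK,He19}. Its restriction to the universal cover of the M\"obius group lifts uniquely to a unitary representation, and $L_0\ge0$ there~\cite{We06}.
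\item[(R2)] If $\pi$ is irreducible of finite index, then $e^{2\pi iL_0}$ is its statistics phase~\cite{GL96}.
\item[(R3)] For endomorphisms of finite index localized in $I$, an intertwiner in $\A(I)$ of their restrictions to $\A(I)$ is a global intertwiner~\cite[Theorem~2.3]{GL96}.
\end{enumerate}

We cut the circle at $-1$ and use the angle $\vt\in(-\pi,\pi)$. An interval is \emph{bounded} if its closure misses the cut. For bounded intervals, $J_1<J_2$ means that $J_1$ is disjoint from $J_2$ and lies to its left, and $J_1\ll J_2$ means that the closures are also disjoint. Let $\fA$ be the union of the algebras $\A(J)$ over bounded $J$. Its centre is $\CC$.

\subsection{Currents}\label{ssec:currents}
By Henriques and Tener~\cite[Theorem~A]{HT25}, the finite energy vectors of a conformal net form a unitary vertex operator algebra, naturally in $\A$, whose smeared fields generate the local algebras. Finite dimensionality of the eigenspaces of $L_0$ is assumed there, and is automatic by~\cite[Theorem~B]{HT26}.

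We use only weight one. We have $\ker(L_0-1)=\fh\oplus i\fh$, where $\fh$ is a real Lie algebra on which the scalar product restricts to an invariant inner product $(\cdot,\cdot)$. The modes of $X,Y\in\fh$ satisfy $X_n^*=X_{-n}$, $X_{-1}\Omega=X$, $X_n\Omega=0$ for $n\ge0$, and
\[
 [X_m,Y_n]=-i[X,Y]_{m+n}+m(X,Y)\delta_{m+n,0}.
\]
For a real smooth function $f=\sum_n\hat f_ne^{in\vt}$, the operator $X(f)=\sum_n\hat f_nX_n$ is essentially self-adjoint. It is affiliated with $\A(J)$ if $f$ is supported in $J$. For M\"obius $\gamma$ we have $U(\gamma)^*X(f)U(\gamma)=X(f\circ\gamma)$, and
\begin{equation}\label{eq:weyl}
 \Ad e^{iX(f_1)}\bigl(e^{iX(f_2)}\bigr)
 =\exp\Bigl(i(X,X)\int f_1'f_2\,\frac{\mathrm d\vt}{2\pi}\Bigr)e^{iX(f_2)}.
\end{equation}

Let $\tilde H$ be the simply connected group of $\fh$. It is the product of a vector group $\mathfrak z$ and a compact semisimple group. The currents integrate to a continuous projective representation $V$ of the loop group of $\tilde H$, with $V(\exp fX)=e^{iX(f)}$~\cite{GW84}. Loops supported in $\bar J$ are represented in $\A(J)$, and constant loops act by elements of $\Aut(\A)$.

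\subsection{Kernels and levels}
A \emph{$G$-kernel} on a factor $M$ is an injective homomorphism $\theta\colon G\to\Out(M)$ with a Borel lift $\alpha$. Choose Borel unitaries with $\alpha_g\alpha_h=\Ad u(g,h)\,\alpha_{gh}$. The \emph{obstruction} is the class of the scalar \emph{associator} $\omega$ defined by
\[
 \alpha_g(u(h,l))\,u(g,hl)=\omega(g,h,l)\,u(g,h)\,u(gh,l).
\]
The class makes sense without injectivity. It is natural under pullback and additive under tensor products. If it vanishes and $M$ is properly infinite, then $\theta$ lifts to a continuous action~\cite{Su80}. This always applies to $\RR$, since $H^3_{\Borel}(\RR,\TT)=0$.

For $\tau$ see~\cite{Wi73,WW15}. Let $x$ generate $H^2(B\TT,\ZZ)$. We fix the universal sign of $\tau$ by
\begin{equation}\label{eq:sign}
 \tau(x^2)=\bigl[(r,s,t)\mapsto e^{-2\pi i\,r\lfloor s+t\rfloor}\bigr],
 \qquad r,s,t\in[0,1)\cong\RR/\ZZ.
\end{equation}
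The Bockstein of this cocycle is, up to sign, the cup square of the carry cocycle $\lfloor r+s\rfloor$.

Call $X\in\fg$ \emph{integral} if $\exp(2\pi X)=e$. The form $b_k$ is characterized by the property that, for integral $X$, the pullback of $k$ along $r\mapsto\exp(2\pi rX)$ is $\frac12b_k(X,X)\,x^2$. For connected $G$, the map $k\mapsto b_k$ is a bijection onto the invariant forms with $b(X,X)\in2\ZZ$ for all integral $X$~\cite[Theorem~6]{He17}.

\section{Jump automorphisms and jump loops}\label{sec:jump}

\subsection{Invertible twisted sectors}

\begin{defi}
Let $I$ be bounded. A \emph{jump automorphism} localized in $I$ is an automorphism $\alpha$ of $\fA$ that maps $\A(J)$ onto itself for every bounded $J\supset I$, and for which there is a \emph{degree} $\partial\alpha\in\Aut(\A)$ with
\[
 \alpha|_{\A(J)}=\id\quad(J<I),\qquad
 \alpha|_{\A(J)}=\partial\alpha|_{\A(J)}\quad(J>I).
\]
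They form a group $\Jump(I)$. We write $\alpha\sim\beta$ if $\alpha=\Ad u\circ\beta$ for a unitary $u\in\fA$, and put $\Gamma(\A)=\Jump(I)/{\sim}$.
\end{defi}

These are invertible twisted sectors in the sense of M\"uger~\cite{Mu05}. The group $\Jump(I)$ is Polish, as a closed subgroup of $\Aut(\A)\times\prod_n\Aut(\A(J_n))$ for an exhaustion $I=J_0\subset J_1\subset\cdots$. A \emph{flow} is a continuous homomorphism $\RR\to\Jump(I)$.

\begin{lem}\label{lem:basic}
Let $\alpha\in\Jump(I)$.
\begin{enumerate}[\rm(a)]
\item If $\alpha=\Ad u\circ\beta$ with $\beta\in\Jump(I)$ and $u\in\fA$, then $\partial\alpha=\partial\beta$ and $u\in\A(I)$.
\item Let $I_0$ be bounded and let $\gamma$ be a diffeomorphism of bounded support with $\gamma I=I_0$. Put $w=U(\gamma)\alpha(U(\gamma))^*$. Then $\Ad w\circ\alpha=\Ad U(\gamma)\circ\alpha\circ\Ad U(\gamma)^*$ lies in $\Jump(I_0)$.
\item If $I_0\ll I$ and $\beta\in\Jump(I_0)$, then $\beta^{-1}\circ\partial\beta$ commutes with $\alpha$. Equivalently, $\beta\alpha\beta^{-1}=(\partial\beta)\alpha(\partial\beta)^{-1}$.
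\item If $\alpha$ fixes $U(\gamma)$ for every $\gamma$ of bounded support, then $\alpha=\id$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $u\in\A(J)$ with $J\supset I$ bounded. The two automorphisms agree to the right of $J$, so their degrees agree. Hence $u$ commutes with $\A(K)$ for all bounded $K$ disjoint from $I$. These algebras and $\A(J')$ generate $\A(I')$, so $u\in\A(I)$.

(b) This holds because $U(\gamma)$ commutes with $\partial\alpha$.

(c) Put $\lambda=\beta^{-1}\circ\partial\beta$. If $I\subset J$ and $J>I_0$, then $\lambda$ is trivial on $\A(J)$ and $\alpha$ preserves it. If $I_0\subset J$ and $J<I$, the roles are reversed. The two kinds of intervals overlap, so additivity applies.

(d) Given $x\in\A(J)$, choose $\gamma$ with $\gamma J<I$. Then $\alpha$ fixes both $U(\gamma)$ and $U(\gamma)xU(\gamma)^*$, hence $x$.
\end{proof}

By (a) and (b), the group $\Gamma(\A)$ does not depend on $I$, and we may enlarge $I$ at will.

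\begin{lem}\label{lem:rep}
A jump automorphism $\alpha\in\Jump(I)$ of trivial degree extends to an irreducible representation $\pi$ of index one, with $\pi^{I'}=\id$. For a flow $\alpha_t$ of trivial degree, $t\mapsto\pi^J_t(x)$ is strongly continuous for every interval $J$ and $x\in\A(J)$.
\end{lem}
\begin{proof}
Choose a bounded $I_0\subset J'$ and a unitary $w\in\fA$ with $\Ad w\circ\alpha\in\Jump(I_0)$. Put $\pi^J=\Ad w^*|_{\A(J)}$. If $J$ is bounded, this is $\alpha$. Otherwise two choices of $I_0$ lie in a common bounded subinterval of $J'$, so the two unitaries differ by an element of $\A(J')$ by Lemma~\ref{lem:basic}(a). Thus the $\pi^J$ are well defined and compatible. The representation is irreducible of index one because $\pi^I(\A(I))=\A(I)$ and $\pi^{I'}=\id$. Continuity follows from the formula for $w$ in Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{lem}\label{lem:sharp}
\begin{enumerate}[\rm(a)]
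\item Let $a<b<c$. If an automorphism of $\A((a,c))$ acts as $g_1\in\Aut(\A)$ on $\A((a,b))$ and as $g_2\in\Aut(\A)$ on $\A((b,c))$, then $g_1=g_2$.
\item The restriction maps $\Jump(I)\to\Aut(\A(I))$ and $\Gamma(\A)\to\Out(\A(I))$ are injective.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $d_s$ contract towards $b$, with repelling point at the cut. For $x\in\A((a,b))$ and $y\in\A((b,c))$, the automorphism sends $d_s(xy)$ to $d_s(g_1(x)g_2(y))$. By normality and~\eqref{eq:mixing}, $\varphi(xy)=\varphi(g_1(x)g_2(y))$. The Reeh--Schlieder theorem gives $g_1=g_2$.

(b) Suppose that $\alpha$ is trivial on $\A(I)$. By (a) its degree is trivial, and then $\alpha=\id$ by Lemma~\ref{lem:rep} and (R3). If $\alpha$ is $\Ad u$ on $\A(I)$ with $u\in\A(I)$, apply this to $\Ad u^*\circ\alpha$.
\end{proof}

\begin{defi}\label{def:chiral}
A homomorphism $\theta\colon G\to\Out(\A(I))$ with a Borel lift is \emph{chiral} if its image lies in $\Gamma(\A)$. It is a \emph{chiral $G$-kernel} if it is also injective.
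\end{defi}

By Lemma~\ref{lem:sharp}(b) and the Lusin--Souslin theorem, a Borel lift of a chiral homomorphism is a Borel map into $\Jump(I)$, and the relation $\alpha_g\alpha_h=\Ad u(g,h)\,\alpha_{gh}$ holds on all of $\fA$.

\subsection{The obstruction of jump loops}
The construction of~\cite[Section~3.1]{BK26} works in any net. Let $p\colon(-\pi,\pi)\to\tilde H$ be smooth, equal to $e$ to the left of a compact subinterval of $I$ and to $g$ to its right. For bounded $J$, choose a loop $\eta$ agreeing with $p$ near $\bar J$ and put $\sigma_p=\Ad V(\eta)$ on $\A(J)$.

By locality this does not depend on $\eta$. The support of $\eta$ can be taken in any neighbourhood of $\bar J$, so $\sigma_p$ preserves $\A(J)$. Hence $\sigma_p\in\Jump(I)$, and its degree is the action of the constant loop $g$. We have $\sigma_{pp'}=\sigma_p\sigma_{p'}$, and $\sigma_p=\Ad V(p)$ when $g=e$. So we obtain a homomorphism
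\[
 \Theta\colon\tilde H\to\Gamma(\A),\qquad \Theta(g)=[\sigma_p].
\]
It has a Borel lift, because $p$ can be chosen locally continuously in $g$.

Let $f$ be a smooth step function rising from $0$ to $1$ inside $I$. For $X\in\fh$, the flow $\sigma^X_t=\sigma_{\exp(tfX)}$ lifts $\Theta(\exp tX)$.

\begin{prop}\label{prop:level}
The kernel $\Pi$ of $\Theta$ is discrete and central. Put $H=\tilde H/\Pi$. If $G$ is a compact connected Lie group and $\phi\colon G\to H$ is a continuous homomorphism, then $\Theta\circ\phi$ has obstruction $\tau(k)$, where $b_k(X,Y)=(\mathrm d\phi(X),\mathrm d\phi(Y))$.
\end{prop}
\begin{proof}
Suppose that $\exp(2\pi X)\in\Pi$, so that $\sigma^X_{2\pi}=\Ad u$ with $u\in\A(I)$. Let $\chi$ have bounded support and agree with $f$ near $\bar I$. Since $\int f'\chi=\int f'f=\frac12$, the relation~\eqref{eq:weyl} gives
\[
 ue^{itX(\chi)}u^*=\sigma^X_{2\pi}\bigl(e^{itX(\chi)}\bigr)=e^{it(X,X)/2}e^{itX(\chi)}.
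\]
On $\A(I)$ we have $\sigma^X_t=\Ad e^{itX(\chi)}$. Therefore
\begin{equation}\label{eq:charge}
 \sigma_t^X(u)=e^{-imt}u,\qquad m=\tfrac12(X,X).
\end{equation}
Taking $t=2\pi$ shows that $m\in\ZZ$.

An element of $\Pi$ has trivial degree, so it acts trivially on $\fh\subset\Hil$ and is central. The centre of $\tilde H$ is the product of $\mathfrak z$ and a finite group, and $\Pi\cap\mathfrak z$ is discrete because $m\in\ZZ$. So $\Pi$ is discrete.

On the circle $r\mapsto\exp(2\pi rX)$ in $H$, use the lifts $\sigma^X_{2\pi r}$ for $r\in[0,1)$, with defects $u^{\lfloor r+s\rfloor}$. By~\eqref{eq:charge} the associator is $e^{-2\pi im\,r\lfloor s+t\rfloor}$. Its class is $\tau(mx^2)$ by~\eqref{eq:sign}. Apply this to the image under $\mathrm d\phi$ of each integral element of $\fg$.
\end{proof}

The argument applies equally to any Lie algebra of currents with the properties listed in Section~\ref{ssec:currents}, whether or not it spans the weight-one space.

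\begin{proof}[Proof of Theorem~\ref{thm:wzw}]
Let $\tilde G$ be the universal cover of $G$. Let $\W$ be the net generated by the currents of $\fg$ with form $b_k$, a tensor product of loop group nets and a Heisenberg net. For $z\in Z(\tilde G)$, the jump automorphism $\sigma_z$ acts on $\W$ as the simple current $\rho_z$ associated with $z$, and distinct $z$ give inequivalent sectors. For the simple factors see~\cite{TL99} and~\cite[Section~5.2]{BK26}; for the Heisenberg factor this follows from~\eqref{eq:weyl}.

The net $\A_{G,k}$ of~\cite[Definition~14, Theorem~15]{He17} is the simple current extension of $\W$ by $\pi_1(G)\subset Z(\tilde G)$. Thus it has the same stress tensor as $\W$, its vacuum representation restricts to $\bigoplus_{z\in\pi_1(G)}\rho_z$, and $\A_{G,k}(I)$ contains unitaries $\psi_z$ implementing these $\rho_z$ on $\W$.

If $z\in\pi_1(G)$, then $\Ad\psi_z^*\circ\sigma_z$ is trivial on $\W$, hence trivial by Lemma~\ref{lem:basic}(d). Conversely, if $\sigma_z=\Ad u$, then $z$ is central and $u^*\overline{\W(I)\Omega}$ carries $\rho_z$, so $z\in\pi_1(G)$. Hence $\Theta\colon\tilde G\to\Gamma(\A_{G,k})$ has kernel $\pi_1(G)$. Now apply Lemma~\ref{lem:sharp}(b) and Proposition~\ref{prop:level}.
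\end{proof}

\section{The reduction to one-parameter groups}\label{sec:flows}

The central statement is the following.

\begin{prop}\label{prop:dhr}
Let $\B$ be a conformal net and $\alpha_t\in\Jump(I)$ a flow of trivial degree. There is a current $X\in\fh$ of $\B$ such that $\alpha_t\sim\sigma^X_t$ for all $t$.
\end{prop}

Let $\pi_t$ be the representations of Lemma~\ref{lem:rep}. Let $U_t$ be their M\"obius representations, with generators $L^t_0$ and $L^t_{\pm1}$.

\subsection{The twisted vacua}
Choose $I_-\ll I\ll I_+$. By Lemma~\ref{lem:basic}(b) there are continuous $\alpha$-cocycles $w^\pm_s$ such that the flows $\Ad w_s^\pm\circ\alpha_s$ are localized in $I_\pm$. These flows commute with $\alpha_t$ by Lemma~\ref{lem:basic}(c). So $\alpha_t(w_s^\pm)=\varepsilon_\pm(t,s)w_s^\pm$ with scalars $\varepsilon_\pm(t,s)$.

The $\varepsilon_\pm$ are continuous bicharacters of $\RR$, hence symmetric. They are the two DHR braidings~\cite{FRS}, so $\varepsilon_+(t,s)=\overline{\varepsilon_-(s,t)}$. By (R2) there is $\kappa=\kappa(\alpha)\in\RR$ such that
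\begin{equation}\label{eq:spin}
 e^{2\pi iL_0^t}=e^{2\pi i\kappa t^2},\qquad
 \alpha_t(w_s)=e^{\pm4\pi i\kappa ts}w_s,\quad\text{where }w_s=w_s^+(w_s^-)^*.
\end{equation}
The sign depends on orientation conventions and plays no role.

\begin{lem}\label{lem:vacua}
We have $\kappa\ge0$. For small $t$ the operator $N_t=L_0^t-\kappa t^2$ has spectrum in $\ZZ_{\ge0}$, and there are unit vectors $\Omega_t\in\ker N_t$ with $\Omega_t\to\Omega$ as $t\to0$. They satisfy $L_1^t\Omega_t=0$ and $\|L^t_{-1}\Omega_t\|^2=2\kappa t^2$.
\end{lem}
\begin{proof}
The universal cover of the M\"obius group is perfect. Write an element $\gamma$ as a product of commutators, and write each entry as a product of localized diffeomorphisms. Phases cancel in commutators. So by (R1), $U_t(\gamma)$ is a fixed word in operators $\pi_t(U(\gamma_j))^{\pm1}$ with localized $\gamma_j$. By Lemma~\ref{lem:rep} it is strongly continuous in $t$.

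By~\eqref{eq:spin}, $N_t$ has integer spectrum. The projection $P_t=\frac1{2\pi}\int_0^{2\pi}e^{i\vt N_t}\,\mathrm d\vt$ onto its kernel is strongly continuous in $t$, and $P_0\Omega=\Omega$. For small $t$ put $\Omega_t=P_t\Omega/\|P_t\Omega\|$. Then $\kappa t^2$ is an eigenvalue of $L_0^t\ge0$, so $\kappa\ge0$. When $\kappa t^2<1$, positivity of $L_0^t$ gives $N_t\ge0$. Thus $\Omega_t$ is a lowest weight vector of weight $\kappa t^2$.
\end{proof}

Put $\varphi_t^J(x)=\langle\Omega_t,\pi_t^J(x)\Omega_t\rangle$. This family of normal states is rotation invariant. Let $d_s$ be the flow of the M\"obius vector field $-\sin\vt\,\partial_\vt$, so that $U_t(d_s)=\exp\frac s2(L^t_{-1}-L^t_1)$. Let $J$ be centred at $\vt=0$ and let $x=x^*\in\B(J)$. Differentiating $\varphi_t^J(d_s(x))$ in $s$ and using~\eqref{eq:mixing} gives
\begin{equation}\label{eq:integral}
 \varphi_t^J(x)-\varphi(x)=\int_0^\infty\re\bigl\langle L^t_{-1}\Omega_t,\ \pi_t^J(d_s(x))\Omega_t\bigr\rangle\,\mathrm ds.
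\end{equation}

\begin{lem}\label{lem:zero}
If $\kappa=0$, then $\alpha_t\sim\id$ for all $t$.
\end{lem}
\begin{proof}
For small $t$ we have $L_{-1}^t\Omega_t=0$. By~\eqref{eq:integral} and rotation invariance, $\varphi_t^J=\varphi$ on $\B(J)$ for every $J$. The isometry $x\Omega\mapsto\pi_t^J(x)\Omega_t$ is independent of $J$, by the Reeh--Schlieder theorem. So it intertwines the vacuum representation with $\pi_t$. It is unitary because $\pi_t$ is irreducible, and it lies in $\B(I)$ because $\pi_t^{I'}=\id$. The group law extends the conclusion to all $t$.
\end{proof}

\subsection{The first variation of the vacuum state}
The next estimate is uniform in $t$. It will let us pass to the limit in~\eqref{eq:integral}.

\begin{lem}\label{lem:estimate}
If $K$ has length $|K|$ and $y=y^*\in\B(K)$, then for small $t$
\[
 \bigl|\langle L^t_{-1}\Omega_t,\pi_t^K(y)\Omega_t\rangle\bigr|\le\sqrt{2\kappa}\,|t|\,|K|\,\|y\|.
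\]
\end{lem}
\begin{proof}
Put $\xi=\pi_t^K(y)\Omega_t$ and
\[
 \Phi(\vt)=\langle\xi,e^{i\vt N_t}\xi\rangle=\sum_{n\ge0}a_ne^{in\vt},\qquad a_n\ge0.
\]
For $|K|<|\vt|\le\pi$, the number $\Phi(\vt)$ is the expectation of a product of two commuting self-adjoint operators, so it is real. Since only $n\ge0$ occurs in the sum,
\[
 a_1=\frac1\pi\int_{-\pi}^{\pi}\im\Phi(\vt)\sin\vt\,\mathrm d\vt
 \le\frac{\|y\|^2}{\pi}\int_{-|K|}^{|K|}|\vt|\,\mathrm d\vt\le|K|^2\|y\|^2.
\]
The component of $\xi$ in $\ker(N_t-1)$ has norm $\sqrt{a_1}$. The vector $L_{-1}^t\Omega_t$ lies in that eigenspace and has norm $\sqrt{2\kappa}\,|t|$.
\end{proof}

For $X\in\fh$ and real smooth $f$, define
\[
 D^X_f(x)=\frac{\mathrm d}{\mathrm dr}\Big|_{r=0}\varphi\bigl(\Ad e^{irX(f)}(x)\bigr)
 =i\langle X(f)\Omega,x\Omega\rangle-i\langle x^*\Omega,X(f)\Omega\rangle.
\]
This is linear in $f$ and continuous for the $C^1$ norm. For $x\in\B(J)$ it depends only on $f|_J$ modulo constants.

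\begin{lem}\label{lem:first}
There are $X\in\fh$ and nonzero numbers $t_j\to0$ such that, for every interval $J$ and $x\in\B(J)$,
\[
 \lim_j\frac{\varphi_{t_j}^J(x)-\varphi(x)}{t_j}=D^X_{\vt_J}(x).
\]
Here $\vt_J$ is any smooth function on the circle that agrees on $J$ with a branch of the angle.
\end{lem}
\begin{proof}
The vectors $t^{-1}L_{-1}^t\Omega_t$ are bounded. Let $\zeta$ be a weak limit along a sequence $t_j\to0$. Since $e^{i\vt N_t}\to e^{i\vt L_0}$ strongly, $\zeta$ has weight one. Write $\zeta=X+iY$ with $X,Y\in\fh$.

By rotation invariance and linearity we may assume that $J$ is centred at $0$ and $x=x^*$. For each local $y$ we have $\pi_t(y)\Omega_t\to y\Omega$ in norm. Also $|d_sJ|=O(e^{-s})$. So Lemma~\ref{lem:estimate} permits dominated convergence in~\eqref{eq:integral}, and the limit exists and equals
\[
 \int_0^\infty\re\langle\zeta,d_s(x)\Omega\rangle\,\mathrm ds.
\]
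From $X(\sin)\Omega=\frac i2X$ and $Y(\cos)\Omega=\frac12Y$ we get
\[
 \re\langle\zeta,y\Omega\rangle=D^X_{\sin}(y)+D^Y_{1-\cos}(y)\qquad(y=y^*).
\]
Moreover $D_f(d_s(x))=D_{f\circ d_s}(x)$, and on $(-\pi,\pi)$
\[
 \int_0^\infty\sin d_s(\vt)\,\mathrm ds=\vt,\qquad
 \int_0^\infty(1-\cos d_s(\vt))\,\mathrm ds=h(\vt):=-2\log\cos\frac\vt2,
\]
with local convergence in $C^1$. The limit is therefore $D^X_\vt(x)+D^Y_h(x)$.

It remains to show that $Y=0$. Take $J=(-2,2)$ and $x\in\B((-1,1))$. The limit and $D^X_\vt(x)$ are both unchanged by small rotations of $x$. So the same holds for $D^Y_h(x)$, which gives $D^Y_{h'}(x)=0$. Let $x=e^{iY(f)}$, where $f\ge0$ is nonzero, supported in $(-1,1)$, and small enough that $\varphi(x)\ne0$. Then~\eqref{eq:weyl} gives $(Y,Y)\int h''f=0$. Since $h''>0$, we conclude that $Y=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dhr}]
Let $X$ be $2\pi$ times the current of Lemma~\ref{lem:first}. Define $\sigma^X_t$ using a step function $f$ that rises in an interval $I_1\gg I$. Let $\tilde I$ be the hull of $I\cup I_1$, and now choose $I_-\ll\tilde I\ll I_+$. Let $J$ be the hull of $I_-\cup I_+$. Let $\check J$ be the interval through the cut with $J\cap\check J=I_-\cup I_+$.

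We claim that for $w\in\B(J)\cap\B(\check J)$ and $c\in\RR$,
\begin{equation}\label{eq:ward}
 \alpha_t(w)=e^{ict}w\ \text{ for all }t
 \quad\Longrightarrow\quad
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\varphi(\sigma_t^X(w))=ic\,\varphi(w).
\end{equation}
Indeed $\pi_t^J=\alpha_t$ and $\pi_t^{\check J}=\id$, so $\varphi_t^J(w)=e^{ict}\varphi_t^{\check J}(w)$. Lemma~\ref{lem:first} gives
\[
 D^X_{(\vt_J-\vt_{\check J})/2\pi}(w)=ic\,\varphi(w).
\]
Let $\chi$ be a smooth function on the circle equal to $f$ on $J$. The function $(\vt_J-\vt_{\check J})/2\pi-\chi$ takes a single constant value on $I_-\cup I_+$. It is therefore the sum of a constant, a smooth function vanishing on $J$, and a smooth function vanishing on $\check J$. None of the three contributes to $D^X(w)$. Hence $D^X_\chi(w)=ic\,\varphi(w)$, which is~\eqref{eq:ward}.

First take $w=xy$ with $x\in\B(I_-)$ and $y\in\B(I_+)$, so that $c=0$. Then $t\mapsto\langle x^*\Omega,e^{itX_0}y\Omega\rangle$ has zero derivative at $0$. Replacing $y$ by $\Ad e^{irX_0}(y)$ shows that the derivative vanishes everywhere. So $X_0=0$, and $\sigma^X$ has trivial degree. By Lemma~\ref{lem:basic}(c) it commutes with $\alpha$. Thus $\beta_t=\alpha_t\sigma^X_{-t}$ is a flow of trivial degree localized in $\tilde I$.

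Next let $w_s$ be the unitary of~\eqref{eq:spin} for the flow $\beta$. It transports $\beta_s$ from $I_-$ to $I_+$. It lies in $\B(J)$ by Lemma~\ref{lem:basic}(a). It lies in $\B(\check J)$ because it commutes with the algebra of the gap between $I_-$ and $I_+$. Both $\alpha_t$ and $\sigma_t^X$ commute with the two transports of $\beta_s$, so
\[
 \alpha_t(w_s)=e^{ict}w_s,\qquad \sigma^X_t(w_s)=e^{ic't}w_s
\]
for some $c,c'\in\RR$. The same equations hold for $xw_sy$ with $x\in\B(I_-)$ and $y\in\B(I_+)$. By the Reeh--Schlieder theorem we can arrange $\varphi(xw_sy)\ne0$. Now~\eqref{eq:ward} gives $c=c'$.

So $\beta_t(w_s)=w_s$ for all $s$ and $t$. By~\eqref{eq:spin}, $\kappa(\beta)=0$, and Lemma~\ref{lem:zero} gives $\beta_t\sim\id$.
\end{proof}

\subsection{Flows of periodic degree}

\begin{prop}\label{prop:periodic}
Let $\alpha_t\in\Jump(I)$ be a flow on $\A$ whose degree $g_t$ is periodic in $t$. Then there is $X\in\fh$ with $\alpha_t\sim\sigma^X_t$ for all $t$.
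\end{prop}
\begin{proof}
By Proposition~\ref{prop:dhr} we may assume that $g$ is nontrivial. Rescale time so that its least period is $2\pi$. We first perturb $\alpha$ so that it commutes with $g$.

Choose $I_0\ll I$ and an $\alpha$-cocycle $w_s$ as in Lemma~\ref{lem:basic}(b), with $\beta_s=\Ad w_s\circ\alpha_s\in\Jump(I_0)$. Put $y(s,t)=w_s\alpha_t(w_s)^*$. By Lemma~\ref{lem:basic}(c),
\[
 g_s\alpha_tg_s^{-1}=\beta_s\alpha_t\beta_s^{-1}=\Ad y(s,t)\circ\alpha_t,
\]
so $y(s,t)\in\A(I)$. Since $\beta_s=g_s$ on $\A(I)$, the definition of $y$ gives
\begin{equation}\label{eq:bicocycle}
 y(s,t+t')=y(s,t)\,\alpha_t(y(s,t')),\qquad
 y(s+s',t)=g_s(y(s',t))\,y(s,t).
\end{equation}
The unitary $y(2\pi,t)$ is a scalar, hence of the form $e^{ict}$. After multiplying $y(s,t)$ by $e^{-icst/2\pi}$ we may assume that $y$ is $2\pi$-periodic in $s$. The identities~\eqref{eq:bicocycle} are unaffected.

Let $\B$ be the fixed point net of $g$. Since $\B(I_0)$ is a type III factor, polar decomposition shows that each nonzero spectral subspace of $g$ in $\A(I_0)$ contains a unitary. The spectrum is thus a subgroup of $\ZZ$, and it is all of $\ZZ$ by faithfulness. Choose a unitary $\psi\in\A(I_0)$ with $g_s(\psi)=e^{-is}\psi$. It generates a copy of $L^\infty(\RR/2\pi\ZZ)$ on which $g$ acts by translation.

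By the split property the functions $\bar y_t(r)=y(r,t)$ define unitaries
\[
 \bar y_t\in L^\infty(\RR/2\pi\ZZ)\mathbin{\bar\otimes}\A(I)\subset\A(I_0)\vee\A(I).
\]
On this tensor product $\alpha_t$ acts as $\id\otimes\alpha_t$. By~\eqref{eq:bicocycle}, $\bar y$ is a continuous $\alpha$-cocycle and $g_s(\bar y_t)y(s,t)=\bar y_t$. Hence the flow $\tilde\alpha_t=\Ad\bar y_t\circ\alpha_t$ commutes with every $g_s$.

So $\tilde\alpha$ restricts to a flow of trivial degree on $\B$. The currents of $\B$ are the $g$-invariant currents of $\A$. Proposition~\ref{prop:dhr} gives such a current $X$ and local unitaries $v_t$ of $\B$ for which $\sigma_{-t}^X\circ\Ad v_t^*\circ\tilde\alpha_t$ is trivial on $\B$. Since $\B$ contains the localized $U(\gamma)$, Lemma~\ref{lem:basic}(d) shows that this automorphism is trivial on $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:level} and Lemma~\ref{lem:sharp}(b), the map $\phi\mapsto\Theta\circ\phi$ is injective and produces chiral kernels with the stated obstruction.

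Let $\theta$ be a chiral $G$-kernel and let $X\in\fg$ be integral. By Sutherland's theorem, $t\mapsto\theta(\exp tX)$ lifts to an action on $\A(I)$. This is a Borel homomorphism into the Polish group $\Jump(I)$, hence a flow, and its degree is periodic. Proposition~\ref{prop:periodic} gives $X'\in\fh$ with $\theta(\exp tX)=\Theta(\exp tX')$.

Every element of $G$ lies in a torus, which is a product of circles. So $\theta(G)\subset\Theta(H)$, and $\phi=\Theta^{-1}\circ\theta$ is an injective homomorphism. Choose a basis $X_1,\dots,X_d$ of $\fg$ consisting of integral elements. Then
\[
 \phi(\exp t_1X_1\cdots\exp t_dX_d)=\exp t_1X_1'\cdots\exp t_dX_d',
\]
so $\phi$ is continuous.
\end{proof}

\section{General compact Lie groups}\label{sec:general}

A \emph{finite cover} is a surjective homomorphism of compact Lie groups with finite kernel. We use the theorem of Borel and Serre~\cite{BS64} that a compact Lie group has a finite subgroup meeting every component.

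\subsection{Actions on holomorphic nets}
Let $\A$ be holomorphic. Its only irreducible sector is the vacuum, so $\partial\colon\Gamma(\A)\to\Aut(\A)$ is injective. The image contains the constant loops. It also contains every element of finite order: by~\cite[Theorem~3.21]{Mu05}, the squared dimensions of the irreducible sectors of such a degree add up to the $\mu$-index.

Suppose that a compact Lie group $G$ acts on $\A$, with its identity component $G_0$ acting by constant loops. Then the action lifts uniquely to a homomorphism $G\to\Gamma(\A)$. This homomorphism has a Borel lift, obtained coset by coset from that of $G_0$. So the action has an obstruction in $H^4(BG,\ZZ)$, where we now suppress $\tau$. By Proposition~\ref{prop:level}, the form of the obstruction is the level of the currents.

For an even unimodular lattice $\Lambda$, the net $\A_\Lambda$ is holomorphic~\cite{DX06}. Its automorphism group is a compact Lie group, and every isometry of $\Lambda$ lifts to an automorphism that permutes the root spaces accordingly~\cite{DN99,CKLW}.

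\begin{lem}\label{lem:lattice}
Let $G_1=T\times S$, with $T$ a torus and $S$ compact, simply connected and semisimple. Let $b$ be the form of a positive class on $G_1$, and let a finite group $F$ act on $G_1$ preserving $b$. Then there are a finite cover $F'\to F$ and an action of $G_1\rtimes F'$ on a holomorphic net, in which $G_1$ acts faithfully by the constant loops of currents of level $b$.
\end{lem}
\begin{proof}
Let $S_i$ be the simple factors of $S$ and $k_i$ their levels. Each $S_i$ embeds with Dynkin index one in a simply connected, simply laced group $S_i'$; see the list in~\cite[Section~5.1]{BK26}. Take $S_i'=S_i$ if $S_i$ is simply laced, and make the same choice for isomorphic factors. Embed $G_1$ diagonally in
\[
 G'=T\times\prod_i(S_i')^{k_i}.
\]
Give $G'$ the form $b$ on $T$ and level one on each simple factor. This restricts to $b$ on $G_1$. The integral elements of a maximal torus of $G'$ form a positive even lattice $L$, and $\A_L$ contains the currents of $G'$ by the Frenkel--Kac--Segal construction~\cite{Bi12}.

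We embed $L$ in a unimodular lattice by Zarhin's trick. Let $m$ be the exponent of $L^*/L$. Choose an integral quaternion of norm $\nu\equiv-1\pmod{2m}$. Its $4\times4$ matrix $Q$ satisfies $Q^{\mathsf t}Q=\nu1$. Put
\[
 \Lambda=\{(x,y)\in(L^*)^4\oplus(L^*)^4:\ y-Qx\in L^4\}.
\]
This lattice is even, because $(1+\nu)(x,x)\in2\ZZ$. It contains $L^8$ with index $|L^*/L|^4$, so it is unimodular. If $(x,0)\in\Lambda$, then $\nu x\in L^4$ and so $x\in L^4$. Hence the first copy of $L$ is primitive in $\Lambda$. Every isometry of $L$ extends diagonally to $\Lambda$.

By primitivity the maximal torus $\RR L/L$ of $G'$ acts faithfully on $\A_\Lambda$. Hence so does $G'$.

We claim that each $f\in F$ is implemented on $G_1$ by conjugation with an element of $\Aut(\A_\Lambda)$. Modulo inner automorphisms of $G_1$, the map $f$ is composed of an automorphism of $T$ preserving $b$, a permutation of isomorphic factors of equal level, and diagram automorphisms of simply laced factors. Such a map extends to an automorphism $f'$ of $G'$ that preserves the maximal torus and acts isometrically on $L$. Extend this isometry to $\Lambda$ and lift it to $a\in\Aut(\A_\Lambda)$. Then $a$ normalizes $G'$ and agrees with $f'$ on the maximal torus. So it differs from $f'$ by an inner automorphism of $G'$, which proves the claim.

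The pairs $(f,a)\in F\times\Aut(\A_\Lambda)$ with $a$ implementing $f$ thus form a compact Lie group mapping onto $F$. Let $F'$ be a finite subgroup meeting all its components.
\end{proof}

\subsection{Realization on a finite cover}

\begin{prop}\label{prop:cover}
Let $G$ be a compact Lie group and $k$ a positive class. There are a finite cover $p\colon\hat G\to G$ and a faithful action of $\hat G$ on a holomorphic net that lifts to a chiral kernel with obstruction $p^*k$.
\end{prop}
\begin{proof}
We may replace $G$ by a finite cover at any stage. By Borel--Serre we may assume that $G=(T\times S)\rtimes F$, with $T$, $S$ and $F$ as in Lemma~\ref{lem:lattice}. The form $b_k$ is $F$-invariant, and the Lie algebras of $T$ and $S$ are orthogonal for it.

Apply Lemma~\ref{lem:lattice} separately to $T$ and to $S$, and replace $F$ by a common finite cover. Then $G$ acts on holomorphic nets $\A_T$ and $\A_S$ through $T\rtimes F$ and $S\rtimes F$. The groups $T$ and $S$, respectively, act faithfully. The obstructions $\ell_T,\ell_S\in H^4(BG,\ZZ)$ have forms that add up to $b_k$.

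Let $\mathcal T\subset H^4(BG,\ZZ)$ be the kernel of restriction to $G_0$, and let $\mathcal T_0\subset\mathcal T$ be the image of $H^4(BF,\ZZ)$. Put $n=|F|$, and define a finite cover $q\colon G\to G$ by $q(t,s,f)=(t^n,s,f)$. We have
\[
 H^1(BG_0,\ZZ)=H^3(BG_0,\ZZ)=0,\qquad H^2(BG_0,\ZZ)=\Hom(T,\TT).
\]
By the Serre spectral sequence of $BG_0\to BG\to BF$, the group $\mathcal T/\mathcal T_0$ is naturally a subquotient of $H^2(F,\Hom(T,\TT))$. On the latter group $q^*$ is multiplication by $n$, which is zero. So $q^*\mathcal T\subset\mathcal T_0$ and $n\mathcal T\subset\mathcal T_0$.

Both $k-\ell_T-\ell_S$ and $\delta=q^*\ell_T-n^2\ell_T$ have zero form, so they lie in $\mathcal T$. Also $q^*\ell_S=\ell_S$. Modulo $\mathcal T_0$ we obtain
\[
 (q^2)^*k\equiv(q^2)^*\ell_T+\ell_S
 =n^4\ell_T+n^2\delta+q^*\delta+\ell_S
 \equiv n^4\ell_T+\ell_S.
\]
The right side is the obstruction of the action on $\A_1=\A_T^{\otimes n^4}\otimes\A_S$, on which $G_0$ acts faithfully.

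The remaining difference comes from a class in $H^3(F,\TT)$, and hence from one in
\[
 H^3(F,\ZZ/n)\cong H^2(F,A),\qquad A=\mathrm{Map}(F,\ZZ/n)/(\ZZ/n).
\]
A class in $H^2(F,A)$ vanishes on the extension $F'$ of $F$ by $A$ that it defines. By naturality of the connecting map, so does the class in degree three. Put $\hat G=(T\times S)\rtimes F'$, and let $p$ be the projection to $G$ followed by $q^2$. The action of $\hat G$ on $\A_1$ has obstruction $p^*k$.

Finally, $F'$ acts faithfully on $\A_2=\A_{E_8}^{\otimes|F'|}$ by permuting the factors regularly. Its obstruction on $\A_2^{\otimes|F'|}$ is zero, since $|F'|$ annihilates $H^3(F',\TT)$. The action of $\hat G$ on $\A_1\otimes\A_2^{\otimes|F'|}$ is faithful and has obstruction $p^*k$.
\end{proof}

\subsection{Gauging the kernel of the cover}
We use the Longo--Rehren extension theorem in the following form; see~\cite[Sections~3--4]{LR95}, together with~\cite{Ca04,KLM,Lo03} for covariance and the $\mu$-index.
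\begin{enumerate}
\item[(LR)] Let $\B$ be completely rational. Let $J\mapsto\C(J)\supset\B(J)$ be an isotone local net of factors over the bounded intervals. Suppose that the inclusions are irreducible, have the same finite index $\lambda$, and have compatible normal conditional expectations $E$. Then $\C$ is the restriction of a completely rational conformal net with vacuum state $\varphi\circ E$ and $\mu$-index $\mu(\B)/\lambda^2$.
\end{enumerate}

\begin{prop}\label{prop:gauge}
Let $p\colon\hat G\to G$ be a finite cover and $k\in H^4(BG,\ZZ)$. Suppose that a faithful action of $\hat G$ on a holomorphic net $\A$ lifts to a chiral kernel with obstruction $p^*k$. Then some holomorphic net has a chiral $G$-kernel with obstruction $k$.
\end{prop}
\begin{proof}
Put $N=\ker p$, which we may assume is nontrivial, and regard $\hat G$ as a subgroup of $\Aut(\A)$. Let $\omega$ be a normalized Borel cocycle representing $k$. Choose Borel lifts $\alpha_h\in\Jump(I)$ with $\alpha_e=\id$, and normalized Borel defects $u(h,h')\in\A(I)$ whose associator is exactly $p^*\omega$.

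\smallskip\noindent\emph{Step 1: adjoining the twisted sectors of $N$.}
On $\bigoplus_{h\in\hat G}\fA\Psi_h$ define the product
\[
 (x\Psi_h)(y\Psi_{h'})=x\,\alpha_h(y)\,u(h,h')\,\Psi_{hh'}.
\]
For homogeneous elements of degrees $h,h',h''$ we have
\begin{equation}\label{eq:quasi}
 a(bc)=\omega(ph,ph',ph'')\,(ab)c.
\end{equation}
As $\omega$ is normalized, the product is associative whenever one of the three factors lies in the twisted crossed product $\fM=\bigoplus_{n\in N}\fA\Psi_n$. Hence the rule $\Psi_hm=\tilde\alpha_h(m)\Psi_h$ defines automorphisms $\tilde\alpha_h$ of $\fM$ extending $\alpha_h$. They send $\Psi_n$ to a unitary in $\A(I)\Psi_{hnh^{-1}}$, so they preserve the involution. They satisfy $\tilde\alpha_h\tilde\alpha_{h'}=\Ad u(h,h')\,\tilde\alpha_{hh'}$.

Let $s\colon G\to\hat G$ be a Borel section. Define unitaries $\tilde u(g,g')\in\bigoplus_n\A(I)\Psi_n$ by
\[
 \Psi_{s(g)}\Psi_{s(g')}=\tilde u(g,g')\Psi_{s(gg')}.
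\]
These are defects for $g\mapsto\tilde\alpha_{s(g)}$. By~\eqref{eq:quasi} their associator is $\omega$.

\smallskip\noindent\emph{Step 2: the gauged net.}
For bounded $J$ put $\Psi_h^J=w\Psi_h$, where $w\in\fA$ is a unitary such that $\alpha_h^J:=\Ad w\circ\alpha_h\in\Jump(J)$. Put $\tilde\alpha^J_h=\Ad w\circ\tilde\alpha_h$. By Lemma~\ref{lem:basic}(a), $\Psi_h^J$ is unique up to a unitary in $\A(J)$. The twisted crossed products
\[
 \M(J)=\bigoplus_{n\in N}\A(J)\Psi_n^J
\]
therefore form an isotone net with union $\fM$. If $K<J$, then $\M(J)$ commutes with $\A(K)$.

Let $K\ll J$. The unitary $\tilde\alpha_h^K(\Psi_n^J)$ implements $h\alpha_n^Jh^{-1}\in\Jump(J)$, by Lemma~\ref{lem:basic}(c). So $\tilde\alpha^K_h$ preserves $\M(J)$. Changing $K$ or $w$ changes $\tilde\alpha^K_h$ by a unitary localized to the left of $J$. The composition defects are localized there too. Thus the restrictions to $\M(J)$ define an action $\delta$ of $\hat G$ on $\fM$, which extends the action on $\fA$ and satisfies
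\begin{equation}\label{eq:global}
 \delta_h=\tilde\alpha_h^K,\quad \delta_n=\Ad\Psi_n^K
 \qquad\text{on }\M(J),\ \text{ for all }K<J,\ h\in\hat G,\ n\in N.
\end{equation}
Put $\C(J)=\M(J)^N$ and $\B=\A^N$. By~\eqref{eq:global}, $\C(J)$ commutes with $\M(K)$ for $K<J$. In particular $\C$ is local.

Let $\fP=\fM\rtimes_\delta N$, with implementing unitaries $z_n$. Put $\cP(J)=\M(J)\rtimes_\delta N$ and $e_N=|N|^{-1}\sum_nz_n$. Then $e_N\cP(J)e_N=\C(J)e_N\cong\C(J)$.

For $n,m\in N$, the automorphism $n\circ\alpha_m^J$ is outer on $\A(J)$ unless $n=m=e$. To see this, remove the implementing unitary and apply Lemma~\ref{lem:sharp}(a) at both endpoints of $J$. It follows that $\M(J)$, $\cP(J)$ and $\C(J)$ are type III factors, and that $N$ acts outerly on $\A(J)$ and on $\M(J)$. Hence
\[
 [\C(J):\B(J)]=\frac{[\M(J):\B(J)]}{[\M(J):\C(J)]}=\frac{|N|^2}{|N|}=|N|.
\]
Suppose that $\sum_mx_m\Psi_m^J$ commutes with $\B(J)$ and $x_m\ne0$. Then $x_m$ intertwines the inclusion $\iota\colon\B(J)\to\A(J)$ with $\alpha_m^J\iota$. By Frobenius reciprocity, $\alpha_m^J$ is contained in $\iota\bar\iota=\bigoplus_{n\in N}n$, so $m=e$. As $\B(J)'\cap\A(J)=\CC$, the inclusion $\B(J)\subset\C(J)$ is irreducible.

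Taking the coefficient of $\Psi_e$ gives compatible expectations $E\colon\C(J)\to\B(J)$. The net $\B$ is completely rational with $\mu(\B)=|N|^2$~\cite{Xu00}. By (LR), $\C$ is a holomorphic conformal net.

The action $\delta$ preserves the algebras $\C(J)$ and the state $\varphi\circ E$. By Haag duality its implementing unitaries also preserve the algebras of the unbounded intervals. So it induces a homomorphism $G\to\Aut(\C)$. This is injective, because an automorphism of $\A(J)$ fixing $\A(J)^N$ pointwise belongs to $N$.

\smallskip\noindent\emph{Step 3: jump automorphisms of the gauged net.}
Put
\[
 \ell_n^K=(\Psi_n^K)^*z_n,\qquad \cL(K)=\bigoplus_{n\in N}\A(K)\ell_n^K.
\]
We have $\ell^K_n\ell^K_m\in\A(K)\ell^K_{nm}$, so the $\cL(K)$ form an isotone net of algebras. By~\eqref{eq:global}, $\cL(K)$ commutes with $\M(J)$ for $J>K$. The $z_n$ normalize $\cL(K)$, and $\cP(K)=\sum_n\cL(K)z_n$. Thus the gauged algebra has a second description:
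\begin{equation}\label{eq:two}
 \C(K)e_N=e_N\cP(K)e_N=\cL(K)^Ne_N.
\end{equation}

Fix $K_0\ll I$ and write $\ell_n=\ell_n^{K_0}$. Then $\fP=\bigoplus_n\fM\ell_n$ is a twisted crossed product of $\fM$. Its cocycle lies in $\A(K_0)$ and is therefore fixed by $\tilde\alpha_h$. The automorphisms $\Ad\ell_n$ and $\tilde\alpha_h$ commute on $\fA$, by Lemma~\ref{lem:basic}(c). They also commute on $\M(I)$, where the first is trivial and the second is an automorphism. So they commute on $\fM$.

Hence $\tilde\alpha_h$ extends to an automorphism $\hat\alpha_h$ of $\fP$ fixing every $\ell_n$. The unitaries $\tilde u(g,g')\in\M(I)$ commute with the $\ell_n$. So they are defects for $g\mapsto\hat\alpha_{s(g)}$, still with associator $\omega$.

Let $I_1$ be the hull of $K_0\cup I$. The automorphism $\hat\alpha_h$ preserves $\cP(J)$ for $J\supset I_1$. It fixes $\cL(K)$ pointwise for $K<I_1$, and it equals $\delta_h$ on $\M(K)$ for $K>I_1$.

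The unitary group of the type III factor $\cP(I_1)$ is transitive on nontrivial projections. A Borel cross-section for this action gives Borel unitaries $v_g\in\cP(I_1)$ with $v_g\hat\alpha_{s(g)}(e_N)v_g^*=e_N$. Let $\beta_g$ be the restriction of $\Ad v_g\circ\hat\alpha_{s(g)}$ to $e_N\fP e_N\cong\bigcup_J\C(J)$.

If $K<I_1$ and $x\in\cL(K)^N$, then $x$ commutes with $\M(I_1)$ and with the $z_n$, hence with $v_g$. So $\beta_g(xe_N)=xe_N$. By~\eqref{eq:two}, $\beta_g$ is trivial on $\C(K)$. If $K>I_1$, then $\C(K)$ commutes with $\cP(I_1)$, so $\beta_g=\delta_{s(g)}$ on $\C(K)$. Therefore $\beta_g$ is a jump automorphism of $\C$ of degree $g$.

The perturbed defects
\[
 v_g\,\hat\alpha_{s(g)}(v_{g'})\,\tilde u(g,g')\,v_{gg'}^*
\]
commute with $e_N$ and have associator $\omega$. Their compressions by $e_N$ are defects for $\beta$. So $g\mapsto[\beta_g]$ is a chiral homomorphism with obstruction $k$. It is injective because its degree is injective.
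\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:cover} and~\ref{prop:gauge} give (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is immediate. Assume (ii) and restrict the kernel to $G_0$. By Theorem~\ref{thm:class}, $b_k$ is the pullback of the inner product of $\fh$ under an injective linear map. So it is positive definite.
\end{proof}

\section{Consequences and scope}\label{sec:end}

For every compact Lie group $G$ we have shown that
\[
 \{\text{obstructions of chiral $G$-kernels}\}=\tau\{k\in H^4(BG,\ZZ):b_k>0\}.
\]
On any given net, the form $b_k$ is the two-point function of the currents that generate the kernel on $G_0$.

\begin{rmk}
If $\dim G>0$, then no conformal net has a chiral $G$-kernel whose obstruction is zero or has a degenerate, indefinite or negative form. So the kernels that~\cite{BK26} constructs for the zero and negative classes cannot be replaced by chiral ones. On the other hand, every class is a difference of two positive classes: add a large multiple of a positive class pulled back from a faithful unitary representation. The opposite factor argument of~\cite[Section~5.1]{BK26} then realizes it on $\A_1(I)\mathbin{\bar\otimes}\A_2(I)^{\mathrm{op}}$ for two holomorphic nets $\A_1$ and $\A_2$.
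\end{rmk}

\begin{rmk}
A continuous global symmetry need not come from a chiral kernel. If the current group of $\A$ contains no circle, then by Theorem~\ref{thm:class} every compact Lie group with a chiral kernel on $\A$ is finite. This applies to the Heisenberg net of $\RR^n$, which has $\mathsf O(n)$ symmetry and current group $\RR^n$.
\end{rmk}

\begin{rmk}
For disconnected $G$ we determine the possible obstructions, but we classify chiral kernels on a given net only on the identity component. Noncompact groups are not treated, since Proposition~\ref{prop:periodic} uses periodicity of the degree.
\end{rmk}

\end{document}
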